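\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cyl}[1]{\langle #1 \rangle}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\exend}{\hfill $\Diamond$}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Scaling spectra of the Thue--Morse measure]
{A short derivation of the scaling spectra\\ of the Thue--Morse measure}
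\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Baake, Gohlke, Kesseb\"{o}hmer and Schindler expressed the dimension
  spectrum of the Thue--Morse measure, and the Birkhoff spectrum of its
  unbounded potential, through the Legendre transform of a pressure
  function. We give a short and elementary proof of their full theorem.
  The singularity is dealt with by a single estimate, which comes from the
  concavity of the sine and allows words to be concatenated at a small
  cost. Neither subshifts of finite type nor the thermodynamic formalism
  for H\"{o}lder continuous potentials are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse measure $\nu$ on $\TT = \RR/\ZZ$ is the Riesz product that
arises as the weak limit of the probability densities
\[
  P_n (x) \, = \prod_{k=0}^{n-1} \bigl( 1 - \cos (2\pi 2^k x) \bigr).
\]
It is a classic example of a singular measure without atoms; see
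\cite[Sec.~10.1]{TAO} for background. The logarithm $\psi_n = \log P_n$ is
the $n$th Birkhoff sum, under the doubling map, of the potential
\[
  \psi (x) \, = \, \log \bigl( 1 - \cos (2\pi x) \bigr)
  \, \in \, [-\infty, \log 2].
\]

Two metrics are natural here. One is the Euclidean metric $\varrho_{\rE}$
on $\TT$. The other is $\varrho_2 (x,y) = 2^{-k}$, where $k$ is the length
of the longest common prefix of the binary expansions of $x$ and $y$. The
dyadic rationals are omitted whenever $\varrho_2$ is used. For
$\tau \in \{\rE, 2\}$, let $B_\tau (x,r)$ and $\dim_{\mathrm{H},\tau}$
denote closed balls and Hausdorff dimension relative to $\varrho_\tau$.
The \emph{local dimension} of $\nu$ is
\[
  \dim_{\nu,\tau} (x) \, = \lim_{r \to 0}
  \frac{\log \nu (B_\tau (x,r))}{\log r} ,
\]
wherever this limit exists. With
$\cB (\alpha) = \{ x \in \TT : \psi_n (x)/n \to \alpha \}$, the
\emph{Birkhoff spectrum} and the \emph{dimension spectrum} are
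\[
  b_\tau (\alpha) \, = \, \dim_{\mathrm{H},\tau} \cB (\alpha)
  \qquad \text{and} \qquad
  f_\tau (\alpha) \, = \, \dim_{\mathrm{H},\tau}
  \{ x \in \TT : \dim_{\nu,\tau} (x) = \alpha \} .
\]
Both are governed by the \emph{pressure function} and its Legendre
transform,
\begin{equation}\label{eq:pressure}
  p(t) \, = \lim_{n\to\infty} \frac{1}{n} \log \sum_{J \in I_n}
  \sup_{x \in J} \, \exp \bigl( t \psi_n (x) \bigr) , \qquad
  p^{*} (\alpha) \, = \, \sup_{t\in\RR} \bigl( t\alpha - p(t) \bigr),
\end{equation}
where $I_n$ consists of the $2^n$ dyadic intervals of length $2^{-n}$ in
$[0,1]$, and each summand is read as $1$ when $t=0$. The result we prove
is the main theorem of Baake, Gohlke, Kesseb\"{o}hmer and Schindler
\cite[Thm.~1.1]{BGKS}.

\begin{theorem}\label{thm:main}
  For\/ $\tau \in \{\rE,2\}$ and all\/ $\alpha \in \RR$, one has
\[
  b_\tau (\alpha) \, = \, b (\alpha) \, := \,
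  \max \Bigl\{ \frac{-p^{*} (\alpha)}{\log 2} , 0 \Bigr\}
  \qquad \text{and} \qquad
  f_\tau (\alpha) \, = \, b \bigl( (1-\alpha) \log 2 \bigr).
\]
  Further, $b$ is concave on\/ $(-\infty, \log (3/2)]$, with\/
  $b(\alpha) = 1$ for\/ $\alpha \leqslant -\log 2$, $b(\alpha) < 1$ for\/
  $\alpha > -\log 2$, and\/ $b(\alpha) = 0$ for\/
  $\alpha \geqslant \log (3/2)$. If\/ $\alpha > \log (3/2)$, then\/
  $\cB (\alpha) = \varnothing$.
\end{theorem}

The obstacle is the singularity of $\psi$ at $0$, which makes $\psi_n$
unbounded on every $J \in I_n$. The proofs known to us retreat to
subsystems that avoid the singularity, apply the multifractal formalism for
H\"{o}lder continuous potentials there, and then show that nothing is lost
in the limit. In \cite{BGKS}, this takes distortion estimates, a recoding
algorithm for the convergence of the restricted pressures, and a
convergence theorem for Legendre transforms. The right endpoint of the
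spectrum needs a separate study of the maxima of $\psi_n$. Fan, Schmeling
and Shen \cite{FSS} treat the Birkhoff spectrum for translates of $\psi$,
by means of Markov subsystems and an analysis of `good returns'. Gohlke,
Kesseb\"{o}hmer and Schindler \cite{GKS} identify the restricted
variational pressure of \cite{FSS} with a topological pressure and deduce
the dimension spectrum; see \cite{GLS2,NS} for subsequent work. These
papers cover a whole family of potentials, while we only consider the
classic one.

Our proof stays on the full shift. Since $P_n$ is a product of $2n$
non-negative concave factors on each $J \in I_n$, it is within a factor $4$
of $\max_J P_n$ on a subinterval of relative length $1/(2n)$. As a
consequence, every word of length $n$ can be padded with $O(\log n)$
letters in such a way that padded words may be concatenated freely, with an
error of $O(\log^2 n)$ per word. A random concatenation then gives the
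lower bound for both spectra and both metrics at once, including the
plateau $\alpha \leqslant -\log 2$. Beyond basic analysis, we only use
Kolmogorov's strong law of large numbers and Billingsley's lemma.

The simplification comes from this padding argument
(Proposition~\ref{prop:pad}) and its direct use in the construction of
points. The other ingredients are adapted from earlier work, and are proved
here in full. Altering words to keep them off the singularity is an
established strategy; compare \cite{BGKS,GKS,NS}. From \cite{BGKS}, we take
the computation behind Lemma~\ref{lem:gibbs}, the covering argument for the
upper bound, the sorting of words by their number of repeated letters, and
the use of subadditivity to bound the slope of $p$ at $0$. Concatenating
blocks of growing length is a standard method for continuous potentials;
see \cite{FFW,Reeve}. Long runs of zeros are used to lower Birkhoff sums
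without loss of dimension in \cite{GLS1}, for instance.
\smallskip

After fixing notation in Section~\ref{sec:prelim}, we determine the
extremal and the mean growth of $\psi_n$ in Section~\ref{sec:exponents}.
Section~\ref{sec:gibbs} contains the padding argument. The two dimension
formulas are proved in Section~\ref{sec:first}, and the shape of $b$ is
read off in Section~\ref{sec:rest}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Words and partition sums}
Let $\Sigma^n = \{0,1\}^n$, and write $|w| = n$ for $w \in \Sigma^n$. For
such a word and $y \in [0,1]$, put
\[
  wy \, := \sum_{i=1}^{n} w_i \, 2^{-i} + 2^{-n} y .
\]
The \emph{cylinders} $\cyl{w} = \{ wy : y \in [0,1] \}$ are the intervals
in $I_n$, and $C_n (x)$ denotes the one that contains a given non-dyadic
$x$. We shall often use the interval
\[
  K \, := \, \bigl[ \tfrac14 , \tfrac34 \bigr]
  \, = \, \cyl{01} \cup \cyl{10} ,
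  \qquad \text{on which } \psi \geqslant 0 .
\]
To $w \in \Sigma^n$, we attach the two numbers
\[
  M(w) \, := \max_{y \in [0,1]} \psi_n (wy)
  \qquad \text{and} \qquad
  m(w) \, := \, \min_{y \in K} \psi_n (wy) .
\]
Both are finite, as $P_n$ has no zero in the interior of $\cyl{w}$. The
identity $\psi_{|uv|} (uvy) = \psi_{|u|} (uvy) + \psi_{|v|} (vy)$ shows
that
\begin{equation}\label{eq:additive}
\begin{aligned}
  M(uv) \, & \leqslant \, M(u) + M(v) && \text{for all words $u,v$}, \\
  m(uv) \, & \geqslant \, m(u) + m(v)
  && \text{whenever $\cyl{v} \subseteq K$}.
\end{aligned}
\end{equation}
For $t \geqslant 0$, the sum in \eqref{eq:pressure} equals
$Z_n (t) := \sum_{w \in \Sigma^n} \ee^{t M(w)}$. It is submultiplicative in
$n$ by \eqref{eq:additive}, so the limit $p(t)$ exists and satisfies
\begin{equation}\label{eq:fekete}
  \log Z_n (t) \, \geqslant \, n \, p(t)
  \qquad \text{for all $n \in \NN$ and $t \geqslant 0$}.
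\end{equation}
For $t<0$, one has $p(t) = \infty$ because $\psi_n (0) = -\infty$. Hence,
\begin{equation}\label{eq:h}
  h(\alpha) \, := \, -p^{*} (\alpha) \, = \,
  \inf_{t \geqslant 0} \bigl( p(t) - t\alpha \bigr)
  \, \leqslant \, p(0) \, = \, \log 2 .
\end{equation}

\subsection{Standard tools}
For either metric, Hausdorff dimension can be computed from covers by
cylinders, and $\cyl{w}$ has diameter $2^{-|w|}$. The two notions therefore
agree, and we simply write $\dimH$. We quote two textbook results.

\begin{fact}[{Billingsley; see \cite[Sec.~1.4]{BP}}]\label{fact:bill}
  Let\/ $\mu$ be a Borel probability measure on\/ $[0,1]$, and let\/ $E$ be
  a Borel set of non-dyadic points with\/ $\mu (E) > 0$. If\/
  $\liminf_{n\to\infty} -\frac{1}{n} \log \mu (C_n (x)) \geqslant s \log 2$
  for all\/ $x \in E$, then\/ $\dimH E \geqslant s$. \qed
\end{fact}

\begin{fact}[{Kolmogorov; see \cite[Sec.~X.7]{Feller}}]\label{fact:slln}
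  If\/ $X_1, X_2, \ldots$ are independent random variables with\/
  $\sum_{k} \Var (X_k)/k^2 < \infty$, then\/
  $\sum_{j \leqslant k} (X_j - \mathbb{E} X_j) = o(k)$ almost surely. \qed
\end{fact}

\section{Extremal and mean scaling exponents}\label{sec:exponents}

Set $\gamma = \log (3/2)$, and let $r(w)$ be the number of indices $i<|w|$
with $w_i = w_{i+1}$.

\begin{lemma}\label{lem:max}
  For\/ $w \in \Sigma^n$, one has\/
  $\ee^{M(w)} \leqslant 2 \, (3/2)^{n-1-r(w)} \, 2^{r(w)/3}$. Moreover,
\begin{equation}\label{eq:max}
  n \gamma \, \leqslant \max_{w \in \Sigma^n} M(w)
  \, \leqslant \, n \gamma + \log (4/3) .
\end{equation}
\end{lemma}

\begin{proof}
  Let $x \in \cyl{w}$ and $u_i = 1 - \cos (2^{i} \pi x) \in [0,2]$. Then,
  $u_{i+1} = 2 u_i (2 - u_i)$, and so
\[
  P_n (x)^3 \, = \, u_1 u_n^2 \prod_{i=1}^{n-1} u_i^2 u_{i+1}
  \, \leqslant \, 8 \prod_{i=1}^{n-1} 2 u_i^3 (2 - u_i) .
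\]
  The function $2u^3 (2-u)$ increases on $[0,3/2]$ and decreases on
  $[3/2,2]$, so each factor is at most $(3/2)^3$. If $w_i = w_{i+1}$, then
  $2^{i-1} x$ lies in $\cyl{00} \cup \cyl{11}$ modulo $1$. In that case,
  $u_i \leqslant 1$, and the $i$th factor is at most $2$. This proves the
  first claim, which implies the upper bound in \eqref{eq:max} because
  $2^{1/3} < 3/2$. The lower bound follows from $\psi_n (1/3) = n\gamma$.
\end{proof}

\begin{remark}
  The growth rate in \eqref{eq:max} is due to Gelfond \cite{Gelfond}.
  Grouping the factors of $P_n^3$ as above is an old device, which appears
  in \cite{Putnam}. \exend
\end{remark}

\begin{coro}\label{coro:sign}
  One has\/ $h(\alpha) \geqslant 0$ for\/ $\alpha \leqslant \gamma$, and\/
  $h(\alpha) \leqslant 0$ for\/ $\alpha \geqslant \gamma$.
\end{coro}

\begin{proof}
  There are $2 \binom{n-1}{r}$ words $w \in \Sigma^n$ with $r(w) = r$. For
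  $t \geqslant 0$, Lemma~\ref{lem:max} thus gives
\[
  \ee^{t n \gamma} \, \leqslant \, Z_n (t) \, \leqslant \,
  2^{1+t} \bigl( (3/2)^t + 2^{t/3} \bigr)^{n-1} .
\]
  Hence, $p(t) - t\gamma$ is non-negative and tends to $0$ as
  $t \to \infty$. So, $h(\gamma) = 0$, and $h$ is non-increasing by
  \eqref{eq:h}.
\end{proof}

\begin{lemma}\label{lem:mean}
  Let\/ $A_n = 2^{-n} \sum_{w \in \Sigma^n} M(w)$. As\/ $n \to \infty$, one
  has\/ $A_n / n \to -\log 2$ and\/ $M(0^n)/n \to -\infty$.
\end{lemma}

\begin{proof}
  Maximising each term of $\psi_n$ separately yields
  $M(w) \leqslant \sum_{i=1}^{n} \max_{\cyl{w_i \cdots w_n}} \psi$. In
  particular, $M(0^n) \leqslant \sum_{k=1}^{n} \psi (2^{-k})$, which proves
  the second claim. Averaging over $w$ gives
\[
  n \int_0^1 \psi (x) \dd x \, = \int_0^1 \psi_n (x) \dd x
  \, \leqslant \, A_n \, \leqslant \, S_1 + \dots + S_n ,
\]
  where $S_k = 2^{-k} \sum_{v \in \Sigma^k} \max_{\cyl{v}} \psi$. By
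  monotone convergence, these upper Riemann sums decrease to
  $\int_0^1 \log \bigl( 2 \sin^2 (\pi x) \bigr) \dd x = -\log 2$, and the
  first claim follows.
\end{proof}

\section{Gibbs-type bounds and the padding of words}\label{sec:gibbs}

The numbers $m(w)$ and $M(w)$ also control the measure of $\cyl{w}$.

\begin{lemma}\label{lem:gibbs}
  For\/ $w \in \Sigma^n$, one has\/
  $\, 2^{-n-1} \ee^{m(w)} \leqslant \nu (\cyl{w})
  \leqslant 2^{-n} \ee^{M(w)}$.
\end{lemma}

\begin{proof}
  As $\nu$ has no atoms and $P_{n+j} (wy) = P_n (wy) P_j (y)$, we have
\[
  \nu (\cyl{w}) \, = \lim_{j \to \infty}
  2^{-n} \int_0^1 P_n (wy) \, P_j (y) \dd y .
\]
  Both bounds follow, because $\int_0^1 P_j (y) \dd y = 1$ and
  $\int_K P_j (y) \dd y \geqslant \int_K P_{j-1} (2y) \dd y = \frac12$.
\end{proof}

In general, $m(w)$ can be far below $M(w)$, and the second inequality in
\eqref{eq:additive} does not apply to all words. A short suffix repairs the
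first defect, and a prefix of two letters the second.

\begin{prop}\label{prop:pad}
  Let\/ $n \in \NN$ and\/ $\ell = \lceil \log_2 (4n) \rceil$. There is an
  injective map\/ $w \mapsto w^{*}$ from\/ $\Sigma^n$ to\/
  $\Sigma^{n+\ell+2}$ such that\/ $\cyl{w^{*}} \subseteq K$ and
\[
  M(w) - 4\ell^2 \, \leqslant \, m(w^{*}) \, \leqslant \, M(w^{*})
  \, \leqslant \, M(w) + 4\ell^2 .
\]
\end{prop}

\begin{proof}
  Write $P_n = 2^n \prod_{k=0}^{n-1} g_k^2$ with
  $g_k (x) = \lvert \sin (2^k \pi x) \rvert$. Let $\xi$ maximise $P_n$ on
  $\cyl{w}$, and put $s = 1/(2n)$. Each $g_k$ is concave and non-negative
  on $\cyl{w}$, so $g_k \geqslant (1-s) \, g_k (\xi)$ on the subinterval
  $J = \{ (1-s) \xi + s z : z \in \cyl{w} \}$. Since
  $(1-s)^{2n} \geqslant (1-ns)^2 = \frac14$, we get
\begin{equation}\label{eq:flat}
  \psi_n \, \geqslant \, M(w) - \log 4 \qquad \text{on } J .
\end{equation}
  The length of $J$ is $s \, 2^{-n} \geqslant 2 \cdot 2^{-n-\ell}$, so $J$
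  contains a cylinder $\cyl{wv}$ with $v \in \Sigma^{\ell}$. With
  $\widehat{w}_1 = 1 - w_1$, define
\[
  w^{*} \, := \, w_1 \, \widehat{w}_1 \, w \, v .
\]
  This word determines $w$ and satisfies $\cyl{w^{*}} \subseteq K$. As
  $\psi \leqslant \log 2$, we have
  $M(w^{*}) \leqslant M(w) + (\ell+2) \log 2 \leqslant M(w) + 4\ell^2$.

  Now, let $y \in K$ and consider the terms of the Birkhoff sum
  $\psi_{n+\ell+2} (w^{*} y)$. The first two are non-negative, since
  $w^{*}$ begins with $010$ or $101$. The next $n$ add up to
  $\psi_n (wvy)$, to which \eqref{eq:flat} applies. Each of the last $\ell$
  is of the form $\psi (v'y)$ with a suffix $v'$ of $v$, and $v'y$ has
  distance at least $2^{-\ell-2}$ from $0$ and $1$. Since
  $\sin (\pi z) \geqslant 2 \min \{ z, 1-z \}$ on $[0,1]$, such a term is
  at least $-(2\ell+1) \log 2$. Altogether, using $\ell \geqslant 2$,
\[
  m(w^{*}) \, \geqslant \, M(w) - \log 4 - \ell (2\ell+1) \log 2
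  \, \geqslant \, M(w) - 4\ell^2 . \qedhere
\]
\end{proof}

\section{Proof of the dimension formulas}\label{sec:first}

Let
$\cD_\tau (\alpha) = \{ x \in \TT : \dim_{\nu,\tau} (x) = 1 -
\alpha/\log 2 \}$. The two formulas in Theorem~\ref{thm:main} say that the
three level sets $\cB (\alpha)$, $\cD_{\rE} (\alpha)$ and $\cD_2 (\alpha)$
all have dimension $b(\alpha) = \max \{ h(\alpha)/\log 2 , 0 \}$. We bound
the dimension of their union from above, and that of their intersection
from below.

\begin{proof}[Proof of the upper bound]
  Fix $a < \alpha$ and $t \geqslant 0$. At most $\ee^{-tna} Z_n (t)$ words
  $w \in \Sigma^n$ satisfy $M(w) \geqslant na$. Let $G_n \subseteq \TT$ be
  the union of the closed Euclidean $2^{-n}$-neighbourhoods of their
  cylinders. If $x \notin G_n$, the ball $B_{\rE} (x, 2^{-n})$, which
  contains $B_2 (x, 2^{-n})$, is covered by three cylinders $\cyl{w}$ with
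  $w \in \Sigma^n$ and $M(w) < na$. By Lemma~\ref{lem:gibbs}, we then have
\[
  \psi_n (x) \, < \, na \qquad \text{and} \qquad
  \nu \bigl( B_\tau (x, 2^{-n}) \bigr) \, \leqslant \,
  3 \cdot 2^{-n} \ee^{na} .
\]
  As $a < \alpha$, a point from any of the three level sets must lie in
  $G_n$ for all large $n$. Their union is thus contained in
  $\bigcup_{n \geqslant N} G_n$ for every $N$. For
  $s > \max \{ (p(t) - ta)/\log 2 , 0 \}$, the series
\[
  \sum_{n=1}^{\infty} \ee^{-tna} Z_n (t) \, (3 \cdot 2^{-n})^s
\]
  converges, so the union has dimension at most $s$. Letting
  $a \nearrow \alpha$ and taking the infimum over $t \geqslant 0$ gives the
  bound $b(\alpha)$.
\end{proof}

For $\alpha \geqslant \gamma$, we have $b(\alpha) = 0$ by
Corollary~\ref{coro:sign}, and no lower bound is needed. For the rest of
this section, fix $\alpha < \gamma$, so that
$b(\alpha) = h(\alpha)/\log 2$. We first choose the distribution of a
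single block. The entropy of a probability vector $q$ is
$H(q) = -\sum_w q(w) \log q(w)$.

\begin{lemma}\label{lem:weights}
  There are\/ $n_0 \in \NN$ and strictly positive probability vectors\/
  $q_n$ on\/ $\Sigma^n$, for\/ $n \geqslant n_0$, such that
\[
  \sum_{w \in \Sigma^n} q_n (w) M(w) \, = \, n\alpha
  \qquad \text{and} \qquad
  H(q_n) \, \geqslant \, n \, h(\alpha) - o(n) .
\]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:mean}, there is an $n_0$ with $M(0^n) < n\alpha$ for
  all $n \geqslant n_0$.

  Suppose that $n\alpha \geqslant A_n$. The mean of $M$ under the weights
  $\ee^{tM(w)}/Z_n (t)$ is continuous in $t$, equals $A_n$ at $t=0$, and
  tends to $\max_w M(w) \geqslant n\gamma > n\alpha$ as $t \to \infty$. It
  thus equals $n\alpha$ for some $t \geqslant 0$, and we take the
  corresponding weights as $q_n$. By \eqref{eq:fekete} and \eqref{eq:h},
\[
  H(q_n) \, = \, \log Z_n (t) - t n \alpha \, \geqslant \,
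  n \bigl( p(t) - t\alpha \bigr) \, \geqslant \, n \, h(\alpha) .
\]

  If $n\alpha < A_n$, we mix the uniform distribution with a point mass and
  set
\[
  q_n \, = \, (1 - \theta_n) \, 2^{-n} + \theta_n \mathbf{1}_{\{0^n\}} ,
  \qquad \text{where} \quad
  \theta_n \, = \, \frac{A_n - n\alpha}{A_n - M(0^n)} \, \in \, (0,1) .
\]
  The mean of $M$ is again $n\alpha$, and
  $H(q_n) \geqslant (1-\theta_n) \, n \log 2$ by the concavity of $H$. This
  suffices, since $\theta_n = o(1)$ by Lemma~\ref{lem:mean} and
  $h(\alpha) \leqslant \log 2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
  We let the block lengths grow slowly. Regard $M$ and $\log q_n$ as random
  variables on the finite probability space $(\Sigma^n, q_n)$, and put
  $V_n = n + \Var (M) + \Var (\log q_n)$. For $k \in \NN$, let $n_k$ be the
  largest $n \geqslant n_0$ with $V_n \leqslant V_{n_0} \sqrt{k}$. Then,
  $n_k \to \infty$, while $n_k$ and the two variances at level $n_k$ are
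  $O(\sqrt{k})$.

  Choose independent random words $W_k \in \Sigma^{n_k}$ with distributions
  $q_{n_k}$. Let $x$ be the random point with binary expansion
\[
  W_1^{*} \, W_2^{*} \, W_3^{*} \cdots ,
\]
  and let $\mu$ be its distribution. The length $N_k$ of the prefix
  $U_k = W_1^{*} \cdots W_k^{*}$ is not random. We have
  $N_k \sim n_1 + \dots + n_k$ because $n_k \to \infty$, and
  $N_{k+1}/N_k \to 1$ because $N_k \geqslant k$ and $n_k = O(\sqrt{k})$.
  Since $\cyl{W_{k+1}^{*}} \subseteq K$, we can write
\begin{equation}\label{eq:middle}
  x \, = \, U_k \, y_k \qquad \text{with } y_k \in K .
\end{equation}
  In particular, $x$ is interior to every $\cyl{U_k}$, and hence not
  dyadic. As padding is injective, it follows that
  $\mu (\cyl{U_k}) = \prod_{j \leqslant k} q_{n_j} (W_j)$. By
  Fact~\ref{fact:slln} and Lemma~\ref{lem:weights}, the relations
\begin{equation}\label{eq:typical}
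  \sum_{j \leqslant k} M(W_j) \, = \, \alpha N_k + o(N_k)
  \qquad \text{and} \qquad
  - \log \mu (\cyl{U_k}) \, \geqslant \, h(\alpha) N_k - o(N_k)
\end{equation}
  hold for all $x$ in a Borel set $E$ with $\mu (E) = 1$. Since
  $C_n (x) \subseteq \cyl{U_k}$ for $N_k \leqslant n < N_{k+1}$, the second
  relation and Fact~\ref{fact:bill} give
  $\dimH E \geqslant h(\alpha)/\log 2 = b(\alpha)$.

  It remains to check that every $x \in E$ belongs to all three level sets.
  By \eqref{eq:additive},
\[
  \sum_{j \leqslant k} m(W_j^{*}) \, \leqslant \, m(U_k)
  \, \leqslant \, M(U_k) \, \leqslant \sum_{j \leqslant k} M(W_j^{*}) .
\]
  The error for the $j$th word in Proposition~\ref{prop:pad} is $o(n_j)$,
  so both outer sums differ from $\sum_{j \leqslant k} M(W_j)$ by $o(N_k)$.
  By \eqref{eq:typical}, both $m(U_k)$ and $M(U_k)$ are thus
  $\alpha N_k + o(N_k)$. Now, \eqref{eq:middle} and Lemma~\ref{lem:gibbs}
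  yield
\begin{equation}\label{eq:limits}
  \frac{\psi_{N_k} (x)}{N_k} \, \longrightarrow \, \alpha
  \qquad \text{and} \qquad
  \frac{\log \nu (\cyl{U_k})}{N_k} \, \longrightarrow \, \alpha - \log 2 .
\end{equation}
  The sequence $\psi_n (x) - n \log 2$ is non-increasing in $n$, and
  $N_{k+1}/N_k \to 1$, so the first limit implies $x \in \cB (\alpha)$.
  By \eqref{eq:middle}, the distance from $x$ to the endpoints of
  $\cyl{U_{k-1}}$ is at least $2^{-N_{k-1}-2} \geqslant 2^{-N_k}$. For
  either metric, and up to the $\nu$-null set of dyadic points, we
  therefore have
\[
  \cyl{U_{k+1}} \, \subseteq \, B_\tau (x,r) \, \subseteq \, \cyl{U_{k-1}}
  \qquad \text{for } \, 2^{-N_{k+1}} \leqslant r \leqslant 2^{-N_k}
  \text{ and } k \geqslant 2 .
\]
  The second limit in \eqref{eq:limits} then gives
  $\dim_{\nu,\tau} (x) = 1 - \alpha/\log 2$, as required.
\end{proof}

\section{The remaining claims of Theorem~\ref{thm:main}}\label{sec:rest}

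By Corollary~\ref{coro:sign}, $b$ vanishes on $[\gamma, \infty)$ and agrees
with $h/\log 2$ on $(-\infty, \gamma]$. It is concave on the latter
interval, because $h$ is an infimum of affine functions. The upper bound in
\eqref{eq:max} shows that $\cB (\alpha) = \varnothing$ for
$\alpha > \gamma$.

Next, Jensen's inequality gives $\log Z_n (t) \geqslant n \log 2 + t A_n$,
so $p(t) \geqslant (1-t) \log 2$ for $t \geqslant 0$ by
Lemma~\ref{lem:mean}. For $\alpha \leqslant -\log 2$, Eq.~\eqref{eq:h} now
yields $h(\alpha) = \log 2$, which means $b(\alpha) = 1$.

Finally, let $\alpha > -\log 2$, and use Lemma~\ref{lem:mean} to fix an $n$
with $A_n < n\alpha$. At $t=0$, the function
$t \mapsto \frac{1}{n} \log Z_n (t) - t\alpha$ has value $\log 2$ and
derivative $A_n/n - \alpha < 0$. It is thus smaller than $\log 2$ for some
$t>0$. By \eqref{eq:fekete} and \eqref{eq:h}, we get $h(\alpha) < \log 2$,
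so $b(\alpha) < 1$. This completes the proof of Theorem~\ref{thm:main}.
\qed

\begin{thebibliography}{99}
\small

\bibitem{BGKS}
M.~Baake, P.~Gohlke, M.~Kesseb\"{o}hmer and T.~Schindler,
Scaling properties of the Thue--Morse measure,
\textit{Discrete Contin. Dyn. Syst.} \textbf{39} (2019) 4157--4185;
arXiv:1810.06949.

\bibitem{TAO}
M.~Baake and U.~Grimm,
\textit{Aperiodic Order. Vol.~1: A Mathematical Invitation},
Cambridge University Press, Cambridge (2013).

\bibitem{BP}
C.J.~Bishop and Y.~Peres,
\textit{Fractals in Probability and Analysis},
Cambridge University Press, Cambridge (2017).

\bibitem{FFW}
A.-H.~Fan, D.-J.~Feng and J.~Wu,
Recurrence, dimension and entropy,
\textit{J. London Math. Soc.} \textbf{64} (2001) 229--244.

\bibitem{FSS}
A.-H.~Fan, J.~Schmeling and W.~Shen,
Multifractal analysis of generalized Thue--Morse trigonometric polynomials,
arXiv:2212.13234.

\bibitem{Feller}
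W.~Feller,
\textit{An Introduction to Probability Theory and Its Applications},
Vol.~I, 3rd ed., Wiley, New York (1968).

\bibitem{Gelfond}
A.O.~Gelfond,
Sur les nombres qui ont des propri\'{e}t\'{e}s additives et multiplicatives
donn\'{e}es, \textit{Acta Arith.} \textbf{13} (1968) 259--265.

\bibitem{GKS}
P.~Gohlke, M.~Kesseb\"{o}hmer and T.I.~Schindler,
Generalized Thue--Morse measures: spectral and fractal analysis,
arXiv:2509.22109.

\bibitem{GLS1}
P.~Gohlke, G.~Lamprinakis and J.~Schmeling,
Fast dimension spectrum for a potential with a logarithmic singularity,
arXiv:2306.00515.

\bibitem{GLS2}
P.~Gohlke, G.~Lamprinakis and J.~Schmeling,
On a family of singular potentials: Parameter dependence of thermodynamic
characteristics, arXiv:2603.19001.

\bibitem{NS}
M.~Nicol and T.I.~Schindler,
Large deviations for observables with logarithmic singularity and
differentiability of the pressure function, arXiv:2610.35221.

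\bibitem{Reeve}
H.W.J.~Reeve,
Multifractal analysis for Birkhoff averages on Lalley--Gatzouras repellers,
arXiv:1008.0301.

\bibitem{Putnam}
The William Lowell Putnam Mathematical Competition (1973), Problem B6.

\end{thebibliography}

\end{document}
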